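\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\C}{\mathbf{C}}
\newcommand*{\st}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nonexistence of spherically symmetric elastic cloaks]{Calder\'on problem for linear elasticity: Nonexistence of spherically symmetric cloaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no spherically symmetric coating of classical elastic material hides a cavity or a rigid core from static boundary measurements of a homogeneous isotropic body in $\R^3$. The elasticity tensor of the coating is symmetric and positive definite, but it may be anisotropic, merely measurable, and arbitrarily singular at the inner sphere. For the conductivity equation such a cloak exists. In elasticity it had been ruled out for coatings that come from a change of variables. The proof applies a Rellich-type identity on every sphere.
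\end{abstract}

\maketitle

\section{Introduction}
In this article $\Omega$ is the unit ball of $\R^3$, and $\C_0$ is the constant isotropic elasticity tensor with Lam\'e moduli satisfying $\mu>0$ and $3\lambda+2\mu>0$. We study cloaking for the system of linear elastostatics
\begin{equation}
\begin{cases}
\dive(\C\,\st(u))=0&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\st(u)$ is the symmetric gradient. The material is classical: $C_{ijkl}=C_{jikl}=C_{klij}$, and $\C$ is positive definite on symmetric matrices. Solutions minimise the energy $\int\C\st(u):\st(u)\,dx$.

Let $0<r_0<1$. A \emph{spherically symmetric coating} is a measurable, rotation invariant field $\C$ of such tensors on $\{r_0<|x|<1\}$ that is bounded and uniformly positive definite on $\{r<|x|<1\}$ for each $r>r_0$. Nothing is assumed as $|x|\to r_0$. We call $\{|x|\le r_0\}$ the core.

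We identify each Dirichlet to Neumann map (DN map) with its quadratic form.

\begin{defin}[Dirichlet to Neumann maps]
Let $\Lambda_0(g)$ be the least energy of $\C_0$ in $\Omega$ among fields with boundary values $g$. For $r_0<r<1$ minimise the energy of $\C$ in $\{r<|x|<1\}$ among $H^1$ fields equal to $g$ on $\partial\Omega$. Denote the minimum by $\Lambda^N_r(g)$, $\Lambda^R_r(g)$ or $\Lambda^D_r(g)$ according as the field is arbitrary, an infinitesimal rigid motion, or zero on $\{|x|=r\}$. The monotone limits $\Lambda^N$, $\Lambda^R$ and $\Lambda^D$ as $r\to r_0$ are the DN maps of the coated cavity, rigid core and clamped core.
\end{defin}

Suppose the core stores non-negative energy, and fields vanishing near the core are admissible and leave no energy in it. Whatever the core contains, and however the singular problem is interpreted, the DN map of the body then lies between $\Lambda^N$ and $\Lambda^D$. So a coating can hide something only if
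\begin{equation}\label{eq:between}
\Lambda^N\le\Lambda_0\le\Lambda^D.
\end{equation}
We show that both inequalities must then be strict. A toroidal field of degree $\ell$ is a field $x\times\nabla Y$ on $\partial\Omega$, where $Y$ is a spherical harmonic of degree $\ell$.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. If a spherically symmetric coating satisfies~\eqref{eq:between}, then
\begin{equation*}
\min\left\{\Lambda_0(g)-\Lambda^N(g),\ \Lambda^D(g)-\Lambda_0(g)\right\}\ge\mu(\ell-1)(r_0/2)^{K(2\ell+1)}\|g\|_{L^2(\partial\Omega)}^2
\end{equation*}
for every toroidal field $g$ of degree $\ell\ge2$.
\end{theorem}

\begin{corollary}[No perfect cloak]\label{cor:main}
Every spherically symmetric coating has $\Lambda^N\ne\Lambda_0$ and $\Lambda^R\ne\Lambda_0$. If the core is filled with a homogeneous isotropic material of shear modulus $\mu_1<\mu(r_0/2)^{3K}$, then the DN map given by the infimum of the energy over $H^1(\Omega)$ also differs from $\Lambda_0$.
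\end{corollary}

Our starting point is the method by which Brander~\cite{Brander} recovers the gradient of a conductivity on the boundary from the DN map of the $p$-Laplacian. A Rellich identity expresses an integral of the derivative of the coefficient through Cauchy data, and rapidly oscillating data turn it into pointwise information. The identity goes back to Rellich~\cite{Rellich}; its use for the linear conductivity equation is attributed in~\cite{Brander} to Brown, Garcia and Zhang.

We take these two steps on every sphere $\{|x|=r\}$. They give four relations between the five moduli of the coating, so they do not force $\C=\C_0$. We show instead that, under~\eqref{eq:between}, the DN map seen on each sphere is a rational function of $\ell$ with one pole. The Rellich identity then becomes a system of ordinary differential equations in which the fifth modulus is a control. Positivity of $\C$ prevents the control from bringing the stiffness to zero at a positive radius.

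Greenleaf, Lassas and Uhlmann~\cite{GLU} built a perfect cloak for the conductivity equation by blowing up a point; see also~\cite{KSVW}. Their cloak is spherically symmetric and degenerates only at the inner sphere, like the coatings above.

Milton, Briane and Willis~\cite{MBW} observed that the equations of classical elasticity do not keep their form under changes of variables. Elastic cloaks of that type therefore give up the minor symmetries of $\C$ or require additional couplings~\cite{BGM,NS1,DG}. Yavari and Golgoon~\cite{YG} proved that transformation cloaking is impossible in classical linear elasticity; see also~\cite{IS}. Coatings can be neutral to particular loads~\cite{Kang,NP}. As far as we know, it has remained open whether some other design gives a perfect cloak made of classical material, even in spherical symmetry. Corollary~\ref{cor:main} settles the spherically symmetric problem. It does not exclude cloaks without this symmetry, or approximate cloaks, for which the closure theorem of~\cite{CES} is relevant.

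Uniqueness in the elastostatic Calder\'on problem is known for piecewise homogeneous anisotropic tensors with curved interfaces~\cite{CHN}, and has recently been obtained for smooth isotropic tensors~\cite{DD,OpenAI}. These results do not apply to our coatings.

Several of our tools are borrowed. Riccati equations for DN maps are the basis of layer stripping~\cite{SCII}, and appear for spherically anisotropic media in~\cite{NS2}. Rational spectral data go back to Bargmann~\cite{Bargmann}. Our use of the Phragm\'en--Lindel\"of theorem is modelled on~\cite{Bennewitz}.

Section~\ref{sec:prelim} separates variables and contains three lemmata. Section~\ref{sec:ball} recalls the DN map of the homogeneous ball. Theorem~\ref{thm:main} and its corollary are proved in section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
We write $\theta=x/|x|$, $t=\log|x|$ and $t_0=\log r_0$. A prime denotes $d/dt$. A symmetric matrix $\st$ splits into the number $\st_{rr}=\theta\cdot\st\theta$, the tangential part $\st_{rT}$ of $\st\theta$, and the tangential block $\st_T$, whose trace-free part is $\st_T^\circ$. A spherically symmetric coating is transversely isotropic about $\theta$, so
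\begin{equation}
\C\st:\st=\frac1a(\st_{rr}+f\tr\st_T)^2+\kappa(\tr\st_T)^2+\frac4b|\st_{rT}|^2+2N|\st_T^\circ|^2
\end{equation}
for five measurable functions $a,b,f,\kappa,N$ of $t$. On compact subsets of $(t_0,0]$ they are bounded, and $a,b,\kappa,N$ have positive lower bounds.

Let $Y$ be a real spherical harmonic of degree $\ell$ with unit $L^2$ norm, and put
\begin{equation*}
s=\ell+\tfrac12,\qquad y=\ell-1,\qquad k=\ell(\ell+1)=s^2-\tfrac14=y^2+3y+2.
\end{equation*}
Every field is a sum of spheroidal modes $U(t)Y\theta+V(t)\nabla_\theta Y$ and toroidal modes $k^{-1/2}V(t)\,\theta\times\nabla_\theta Y$. The modes are orthogonal for the energy, so all our DN maps split accordingly. The energy of one mode is $\int e^tW\,dt$.

For a spheroidal mode let $\tau=2U-kV$. Then
\begin{equation*}
W=aR^2+bkS^2+\kappa\tau^2+Nk(k-2)V^2,
\end{equation*}
and the equilibrium equations are
\begin{equation}\label{eq:sph}
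\begin{aligned}
U'&=aR-f\tau,&\qquad R'&=2(\kappa\tau+fR)+kS-R,\\
V'&=bS+V-U,& S'&=N(k-2)V-(\kappa\tau+fR)-2S.
\end{aligned}
\end{equation}
The left column defines $R$ and $S$, which are the components of $|x|$ times the traction. For $\ell=0$ only $U$ and $R$ are present. For a toroidal mode $W=bS^2+N(k-2)V^2$ and
\begin{equation}\label{eq:tor}
V'=bS+V,\qquad S'=N(k-2)V-2S.
\end{equation}
We write $u=(U,V)$, $\sigma=(R,S)$, $u\cdot\sigma=UR+kVS$ in the first case, and $u=V$, $\sigma=S$ in the second. Solutions satisfy
\begin{equation}\label{eq:flux}
(e^t\,u\cdot\sigma)'=e^tW,
\end{equation}
and $e^t(u\cdot\tilde\sigma-\tilde u\cdot\sigma)$ is constant for any two solutions. We denote the restriction of $\Lambda_0$ to a mode by $z_0$.

\begin{lemma}[DN maps on inner spheres]\label{lemma:passive}
Assume~\eqref{eq:between} and fix a mode. For each $t\in(t_0,0]$ there is a symmetric operator $z(t)\ge0$ such that all solutions with $\sigma(0)=z_0u(0)$ satisfy $\sigma(t)=z(t)u(t)$.
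\end{lemma}
\begin{proof}
Let $t<0$. The least energy on $[t,0]$ with $u(0)=g$ and $u(t)=h$ has the form $g\cdot\mathcal Dg-2h\cdot\mathcal Bg+h\cdot\mathcal Kh$. The minimiser has $\sigma(0)=\mathcal Dg-\mathcal B^*h$ and $e^t\sigma(t)=\mathcal Bg-\mathcal Kh$. Uniqueness for the initial value problem shows that $\mathcal B$ is invertible and $\mathcal K>0$.

By~\eqref{eq:between} we have $\mathcal D-\mathcal B^*\mathcal K^{-1}\mathcal B\le z_0\le\mathcal D$. Thus $z_0=\mathcal D-\mathcal B^*M\mathcal B$ with $0\le M\le\mathcal K^{-1}$. The solution with Cauchy data $(g,z_0g)$ has $h=M\mathcal Bg$, whence
\begin{equation*}
e^t\,u(t)\cdot\sigma(t)=\mathcal Bg\cdot(M-M\mathcal KM)\mathcal Bg\ge0.
\end{equation*}
If $u(t)=0$, then this inequality and~\eqref{eq:flux} give $W=0$ on $(t_0,t]$. Then $\sigma(t)=0$, and so $g=0$. Hence $z(t)$ is well defined and non-negative. It is symmetric because $z_0$ is.
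\end{proof}

The systems \eqref{eq:sph} and~\eqref{eq:tor} make sense for complex $s$. For large $s$ we use the variables $X=(w,v)$, where
\begin{equation*}
w=(U,sV),\ v=(R/s,S)\quad\text{for }\eqref{eq:sph},\qquad w=V,\ v=S/s\quad\text{for }\eqref{eq:tor}.
\end{equation*}
Let $\Phi(t,\tilde t)$ be the propagator from $\tilde t$ to $t$ in these variables. The next lemma is the usual construction of a dichotomy from an indefinite Lyapunov function, as in~\cite{Coppel}.

\begin{lemma}[Dichotomy]\label{lemma:dichotomy}
Let $\mathcal J\subset(t_0,0]$ be a compact interval. There are $c,C,\varphi>0$ such that $\|\Phi(t,\tilde t)\|\le e^{C|s||t-\tilde t|}$ on $\mathcal J$ for $|s|\ge1$, and such that the following holds for $|\arg s|<\varphi$, $|s|>C$. On every interval $[t_2,t_1]\subset\mathcal J$ there are projections $Q(t)$ of rank half the dimension, holomorphic in $s$, with $Q(t)\Phi(t,\tilde t)=\Phi(t,\tilde t)Q(\tilde t)$ and
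\begin{equation}\label{eq:dichotomy}
\|\Phi(t,\tilde t)Q(\tilde t)\|+\|\Phi(\tilde t,t)(1-Q(t))\|\le Ce^{-c|s|(\tilde t-t)},\qquad t\le\tilde t.
\end{equation}
On the range of $Q(t)$ we have $|v|\le C|w|$.
\end{lemma}
\begin{proof}
Up to terms of size $O(|X|)$, system~\eqref{eq:sph} reads
\begin{equation*}
w'=s\,(av_1+fw_2,\ bv_2-w_1),\qquad v'=s\,(v_2,\ (\kappa+N)w_2-fv_1).
\end{equation*}
This gives the bound for $\Phi$. Let $q(X)=\re(\bar w_1v_1+\bar w_2v_2-\eps\bar w_1w_2)$. For real $s$ the principal part of $q'/s$ is
\begin{equation*}
a|v_1|^2+b|v_2|^2+(\kappa+N)|w_2|^2+\eps\left(|w_1|^2-f|w_2|^2-\re(b\bar w_1v_2+a\bar v_1w_2)\right),
\end{equation*}
which is positive definite for small $\eps>0$. Hence $q'\ge c|s||X|^2$ for large $s$ in a sector around the positive axis. For~\eqref{eq:tor} the same holds with $q=\re(\bar wv)$.

Fix complementary subspaces $E_+$ and $E_-$ of equal dimension on which $q$ is positive and negative definite, respectively. Suppose $X(t_2)\in E_+$. We claim that $q(X(t))\ge c|X(t)|^2$ on $[t_2,t_1]$. Indeed, $|X|$ changes by a bounded factor over intervals of length $1/|s|$. If $t-t_2\ge1/|s|$, we integrate $q'$ over $[t-1/|s|,t]$. Otherwise we use $q(X(t))\ge q(X(t_2))$. In the same way $-q(X(t))\ge c|X(t)|^2$ if $X(t_1)\in E_-$.

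The spaces $\Phi(t,t_2)E_+$ and $\Phi(t,t_1)E_-$ are therefore uniformly transversal. Let $Q(t)$ project onto the first along the second. Now~\eqref{eq:dichotomy} follows from $q'\ge c|s||q|$, and the last claim from $|q(X)|\le C|w||X|$.
\end{proof}

The measurements involve only integer $\ell$. We pass to a sector by interpolation.

\begin{lemma}[Interpolation lemma]\label{lemma:interpolation}
Let $E(s)$ be holomorphic and polynomially bounded for $|\arg s|<\varphi<\pi/2$ and large $|s|$. Suppose $E(\ell+\frac12)=O(e^{-c\ell})$ for integers $\ell\to\infty$. Then $E(s)=O(e^{-c_1|s|})$ for $|\arg s|\le\varphi_1$, where $c_1,\varphi_1>0$ depend only on $c$ and $\varphi$.
\end{lemma}
\begin{proof}
Choose $\eps>0$ with $8\eps<\sin\varphi$ and $(4e)^\eps<e^{c/2}$. Let $L=\ell+\frac12$ be large, put $n=\lfloor\eps L\rfloor$, and interpolate $E$ at $L,L+1,\dots,L+n$. On the disc $|s-L|\le n$ the Lagrange polynomial is bounded by
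\begin{equation*}
Ce^{-cL}\sum_{j=0}^n\frac{(2n)^n}{j!(n-j)!}\le Ce^{-cL}(4e)^n\le Ce^{-cL/2}.
\end{equation*}
Hermite's formula on the circle of radius $8n$ around $L$ bounds the remainder by a power of $L$ times $(2/7)^n$. The discs cover a sector, apart from a bounded set.
\end{proof}

\section{Previous results on the homogeneous ball}\label{sec:ball}
We recall Kelvin's solutions for $\C_0$; see~\cite[chapter XI]{Love}. The toroidal solution regular at the origin is $V=e^{\ell t}$. The spheroidal ones are
\begin{equation}\label{eq:kelvin}
\begin{aligned}
u&=e^{(\ell-1)t}(\ell,1),\\
u&=e^{(\ell+1)t}\big((\ell+1)((\lambda+\mu)\ell-2\mu),\ (\lambda+\mu)(\ell+3)+2\mu\big).
\end{aligned}
\end{equation}
Inserting them into $R=(\lambda+2\mu)U'+\lambda\tau$ and $S=\mu(V'-V+U)$ gives the DN map.

\begin{lemma}\label{lemma:ball}
On toroidal modes $z_0=\mu y$. On spheroidal modes $z_0$ is given by
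\begin{equation*}
R=2\mu yU+(\ell+1)G\,(U-\ell V),\qquad S=2\mu yV-G\,(U-\ell V),
\end{equation*}
where $G=\mu(3\lambda+4\mu-2\mu\ell)/((\lambda+3\mu)\ell+\mu)$.
\end{lemma}

These formulae define $z_0(s)$ for complex $s$. The spheroidal one has a single pole, at $m_0=\frac12-\mu/(\lambda+3\mu)\in(0,\frac12)$. We record its properties.
\begin{enumerate}
\item[(a)] In the variables $X$, the graphs of $z_0(s)$ and $z_0(-s)$ tend to complementary graphs over $w$ as $s\to\infty$. Indeed, their slopes converge, and the limits differ by $4\mu(\lambda+2\mu)/(\lambda+3\mu)$ times the identity. The toroidal slopes tend to $\pm\mu$.
\item[(b)] At $s=\frac32$ the translation $u=(1,1)$ lies in the kernel of $z_0$.
\item[(c)] At $s=\pm\frac12$ the vector $u=(0,1)$ is mapped to $\sigma=(0,\mu(\mp\frac12-\frac32))$. At $s=-\frac12$ we have $R=-4\mu U$.
\item[(d)] The graphs of $z_0(1)$ and $z_0(-1)$ have a common non-zero vector. Indeed, the first solution in~\eqref{eq:kelvin} for $s=1$ and the second for $s=-1$ are both multiples of $e^{-t/2}(1,2)$.
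\end{enumerate}

\section{Proof of the main result}\label{sec:proof}
We assume~\eqref{eq:between} until the proof of corollary~\ref{cor:main}, and write $z(u)=u\cdot z(t)u$ for the form in lemma~\ref{lemma:passive}. It is locally Lipschitz in $t$. Our aim is a lower bound for $z$ on toroidal modes. The toroidal equation alone gives none, and the bound will come from the spheroidal modes.

\begin{theorem}[Rellich identity]\label{thm:rellich}
For almost every $t$, every $u$, and $\sigma=z(t)u$, we have on spheroidal modes
\begin{equation}\label{eq:rellich}
z'(u)+z(u)=\kappa\tau^2+Nk(k-2)V^2-aR^2-bkS^2+2fR\tau+2kS(U-V),
\end{equation}
and on toroidal modes
\begin{equation}\label{eq:rellich_tor}
z'(u)+z(u)=N(k-2)V^2-bS^2-2SV.
\end{equation}
\end{theorem}
\begin{proof}
Along the solution through $(u,\sigma)$, equation~\eqref{eq:flux} gives $z'(u)+z(u)=W-2u'\cdot\sigma$. Substitute $u'$ from \eqref{eq:sph} or~\eqref{eq:tor}.
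\end{proof}

\begin{remark}
If $\C$ is smooth in the whole ball and $e^tz$ is the DN map of $\{|x|<e^t\}$, then $e^t(z'+z)$ is the integral of $(\C+x\cdot\nabla\C)\st:\st$ over that ball. So this is the analogue of the identity in~\cite[theorem 4.1]{Brander}, with the multiplier $x\cdot\nabla u$.
\end{remark}

For complex $s$ other than the pole of $z_0$, let $\Pi(t,s)$ be the space of values $(u,\sigma)(t)$ of the solutions with $\sigma(0)=z_0(s)u(0)$.

\begin{lemma}[Rationality]\label{lemma:rational}
In the toroidal case $\Pi(t,s)$ is the graph of a polynomial $z(t,s)$ of degree at most one in $s$. In the spheroidal case there is a real number $m(t)$ such that $\Pi(t,s)$ is a graph over $u$ precisely when $s\ne m(t)$. It is then the graph of a matrix
\begin{equation*}
z(t,s)=\begin{pmatrix}z_{11}&kz_{12}\\ z_{12}&z_{22}\end{pmatrix}
\end{equation*}
that is rational in $s$. The only possible pole is a simple one at $m(t)$, with residue of rank at most one. At infinity $z_{11},z_{22}=O(s)$ and $z_{12}=O(1)$. The function $m$ and all coefficients are locally Lipschitz in $t$.
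\end{lemma}
\begin{proof}
We treat both cases together. Let $P(t,s)$ be the projection onto $\Pi(t,s)$ along $\Pi(t,-s)$. By~(a), $P(0,s)$ is a well-defined rational matrix. The system depends only on $s^2$, so $P(t,s)$ arises from $P(0,s)$ by conjugation with the propagator. Hence there is a non-zero polynomial $\Delta(s)$, independent of $t$, such that $\Delta P$ is entire and of exponential type. Also
\begin{equation}\label{eq:odd}
P(t,-s)=1-P(t,s).
\end{equation}
We write $\hat P$ for $P$ expressed in the variables $X$.

We first show that $P$ is rational. Fix $t_*\in(t_0,0)$ and $0<h<t_*-t_0$, and put $\mathcal J=[t_*-h,0]$. Suppose $P(t_1,\cdot)$ is rational for some $t_1\in[t_*,0]$. Take $Q$ from lemma~\ref{lemma:dichotomy} on $[t_1-h,t_1]$.

Let $\ell$ be a large integer and $X$ a solution with values in $\Pi$. Since $z\ge0$, equation~\eqref{eq:flux} bounds its energy on $[t_1-h,t_1]$ by $e^{t_1}u(t_1)\cdot\sigma(t_1)$. The density $W$ controls $R,S,V$ and $\tau$, and hence $|X|^2$ up to a power of $\ell$. So at some $t\in[t_1-h,t_1-h/2]$ the ratio $|X(t)|/|X(t_1)|$ is bounded by a fixed power of $\ell$. By~\eqref{eq:dichotomy},
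\begin{equation*}
|(1-Q(t_1))X(t_1)|\le e^{-ch\ell/4}|X(t_1)|.
\end{equation*}
Thus the ranges of $\hat P(t_1)$ and $Q(t_1)$, which have equal dimension, are exponentially close. Since $\hat P(t_1)$ is polynomially bounded, the matrix
\begin{equation*}
E=(1-Q)\hat P-Q(1-\hat P)Q=\hat P-Q-Q\hat P(1-Q),
\end{equation*}
taken at $t_1$, is $O(e^{-ch\ell/8})$ at $s=\ell+\frac12$. By lemma~\ref{lemma:interpolation}, $E=O(e^{-c_1|s|})$ in a sector $|\arg s|\le\varphi_1$, where $c_1$ and $\varphi_1$ do not depend on $t_1$. For $t_1-h\le t<t_1$ we have
\begin{equation*}
\hat P(t)-Q(t)=\Phi(t,t_1)\left[Q\hat P(1-Q)+E\right](t_1)\,\Phi(t_1,t).
\end{equation*}
The contribution of the first term tends to zero in the sector, by~\eqref{eq:dichotomy}. So does that of $E$, provided $t_1-t<c_1/(2C)$.

For such $t$ the function $\Delta P$ is polynomially bounded in the sector, and by~\eqref{eq:odd} also in the opposite sector. The two remaining sectors have opening less than $\pi$. By the theorems of Phragm\'en--Lindel\"of and Liouville, $\Delta P$ is a polynomial. The step length does not depend on $t_1$, so finitely many steps cover $[t_*,0]$.

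We next count the poles. We have seen that $\hat P(t,s)$ has a limit as $s\to\infty$, whose range is a graph over $w$: this follows from lemma~\ref{lemma:dichotomy} for $t<0$ and from~(a) for $t=0$. The polynomials $s^2\Delta\hat P$ thus have bounded degree, and they depend continuously on $t$. Hence the convergence is uniform on $[t_*,0]$. So there is $L>1$ such that, for $|s|\ge L$ and $t\in[t_*,0]$, the space $\Pi(t,s)$ is a graph over $w$ with bounded slope. This gives the stated growth.

In the spheroidal case consider the solutions with $u(0)=(\ell,1)$ and $u(0)=(s-m_0,0)$, and $\sigma(0)=z_0u(0)$. By lemma~\ref{lemma:ball} their Cauchy data are polynomial in $s$. The determinant of their displacements at $t$ is therefore entire in $s$. It has no zeros in $|s|\ge L$, and equals $m_0-s$ at $t=0$. By the argument principle it has exactly one zero $m(t)$, which is simple, real and Lipschitz in $t$. Cramer's rule gives the claims on the pole, and Cauchy's formula on $|s|=L$ gives the Lipschitz dependence of the coefficients. The relation between the off-diagonal entries holds for integers $\ell\ge1$ by symmetry, and hence identically.

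In the toroidal case we start from $u(0)=1$, and the same count gives no zeros.
\end{proof}

On toroidal modes $z$ vanishes at $\ell=1$, because the rotation $V=e^t$, $S=0$ is a solution. So $z=\omega(t)y$, with $\omega(0)=\mu$. The coefficients of $y^2$ and $y$ in~\eqref{eq:rellich_tor} give $N=b\omega^2$ and $\omega'+3\omega=3N$. Thus $e^{3t}\omega$ is non-negative and strictly increasing, and so $\omega>0$. With $B=b\omega$ we have
\begin{equation}\label{eq:omega}
N=B\omega,\qquad\omega'=3(B-1)\omega.
\end{equation}
It remains to bound the integral of $B$. From now on $z$ is the spheroidal form, and we put
\begin{equation*}
z_*=-6U^2+6kUV-(y+3)kV^2,\qquad y_0=m-\tfrac32.
\end{equation*}

\begin{lemma}[Normal form]\label{lemma:normal}
We have $|m|<\frac12$, and there are locally Lipschitz functions $A,\xi,\rho$ of $t$ such that
\begin{equation}\label{eq:normal}
\frac z\omega=(A-5)yU^2+z_*+\frac{\rho\,(\tau+\xi yU)^2}{y-y_0}.
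\end{equation}
Define
\begin{gather*}
\alpha=A-5+\rho\xi^2,\qquad\beta=3-\rho\xi,\qquad\delta=\rho-1,\qquad\eta=-2-\xi y_0,\\
F=2\rho+3m-\tfrac92,\qquad D=m^2-1+\tfrac34\rho.
\end{gather*}
Then
\begin{equation}\label{eq:relations}
F\ge0,\qquad\rho>\tfrac32,\qquad-\rho\eta=F+\beta(\tfrac32-m),\qquad\rho\eta^2=\alpha D.
\end{equation}
\end{lemma}
\begin{proof}
Let $s=\pm\frac12$, so that $k=0$. The solutions of~\eqref{eq:sph} with $U=R=0$ are then the solutions of~\eqref{eq:tor}. Comparing~(c) with the toroidal $z_0$ at $s=\mp\frac12$, we see that $\Pi(t,\pm\frac12)$ contains the vector
\begin{equation}\label{eq:vector}
(U,V,R,S)=\left(0,1,0,\omega(\mp\tfrac12-\tfrac32)\right).
\end{equation}
The pair $(U,R)$ solves the closed system of the mode $\ell=0$. If $U(0)=1$, then $U$ never vanishes. For $s=\frac12$ this is lemma~\ref{lemma:passive}. For $s=-\frac12$ it holds because $e^tUR$ is non-decreasing and, by~(c), negative at $t=0$. So both spaces $\Pi(t,\pm\frac12)$ are graphs, and $m\ne\pm\frac12$. By continuity $|m|<\frac12$.

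By~\eqref{eq:vector}, $z_{22}+\omega(y+3)$ vanishes at both zeros of $k$. Hence
\begin{equation*}
z_{22}/\omega=-(y+3)+\rho k/(y-y_0)
\end{equation*}
for some $\rho$. The inequality $z_{22}\ge0$ at $\ell=1$ says that $F\ge0$, and so $\rho>\frac32$. Define $\eta$ so that $z_{12}/\omega$ has residue $\rho\eta$, and define $\xi$ by $\eta=-2-\xi y_0$. The residue of $z$ has rank one and $k\ne0$ at the pole, so $z_{11}/\omega$ has residue $\rho\eta^2$.

Subtracting the last two terms of~\eqref{eq:normal} from $z/\omega$ now removes the pole and the $V^2$ term. What is left has the form $(c_1y+c_0)U^2+2c_2kUV$. At $y=0$ the vector $(1,1)$ is in the kernel of both subtracted forms. It is also in the kernel of $z$, by~(b) and because translations are solutions. Hence $c_0=c_2=0$, which proves~\eqref{eq:normal}.

The third relation in~\eqref{eq:relations} follows from the definitions. For the last one, put $n=s^2-m^2$ and compute
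\begin{equation*}
\frac{z(t,s)-z(t,-s)}{2s\omega}=\begin{pmatrix}\alpha+\rho\eta^2/n&k\rho\eta/n\\ \rho\eta/n&-1+\rho k/n\end{pmatrix}.
\end{equation*}
The determinant is $(\alpha\rho k-\alpha n-\rho\eta^2)/n$. It vanishes at $s=1$, since by~(d) the spaces $\Pi(t,1)$ and $\Pi(t,-1)$ share a solution. This is the relation $\rho\eta^2=\alpha D$.
\end{proof}

We now insert the normal form into the Rellich identity.

\begin{lemma}\label{lemma:ode}
For almost every $t$ we have $\alpha>0$, and the numbers $J=\beta^2/\alpha$, $j=\delta-J$ and $p=\eta/\alpha$ satisfy
\begin{equation}\label{eq:positivity}
j>0,\qquad p<0,\qquad0<B\beta<2,\qquad B(1-j^2)<2\beta j/\alpha.
\end{equation}
Moreover, with $\Xi=2p+2B(m-\beta p)$,
\begin{equation}\label{eq:ode}
A'=4+(2-3B)A,\qquad\left(\log(\delta/\rho)\right)'=-\Xi.
\end{equation}
\end{lemma}
\begin{proof}
We divide~\eqref{eq:rellich} by $\omega$. In this proof we write $z,R,S,\kappa,a$ in place of $z/\omega,R/\omega,S/\omega,\kappa/\omega,a\omega$. By~\eqref{eq:omega} the identity becomes
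\begin{equation}\label{eq:scaled}
z'+(3B-2)z=\kappa\tau^2-aR^2+2fR\tau+2kS(U-V)+B\left(k(k-2)V^2-kS^2\right).
\end{equation}
Put $\psi=-\rho(\tau+\xi yU)/(y-y_0)$. Differentiating~\eqref{eq:normal} in $U$ and $V$ gives
\begin{equation*}
R=(A-5)yU-3\tau-(2+\xi y)\psi,\qquad S=3(U-V)-yV+\psi.
\end{equation*}

We first use highly oscillating data. Take $u=(U_0,V_0/\ell)$, divide~\eqref{eq:scaled} by $\ell^2$ and let $\ell\to\infty$. With $R_0=\alpha U_0+\beta V_0$ and $S_0=\beta U_0+\delta V_0$ we obtain
\begin{equation}\label{eq:flat}
(\kappa+B)V_0^2-aR_0^2-2fR_0V_0-BS_0^2+2S_0U_0=0.
\end{equation}
The form $\alpha U_0^2+2\beta U_0V_0+\delta V_0^2=\lim z(u)/\ell$ is non-negative. By~\eqref{eq:flat}, a non-zero vector in its kernel would have $V_0=0$, so that $\alpha=\beta=0$. The coefficient of $U_0V_0$ in~\eqref{eq:flat} would then give $\delta=0$, contrary to $\rho>\frac32$. So $\alpha>0$ and $j>0$.

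For arbitrary numbers $R$ and $\tau$ put $T=(R+\beta\tau)/\alpha$ and $\Theta=\delta\tau-\beta T$. With $(U_0,V_0)=(T,-\tau)$, equation~\eqref{eq:flat} reads
\begin{equation}\label{eq:flat2}
(\kappa+B)\tau^2-aR^2+2fR\tau=2T\Theta+B\Theta^2.
\end{equation}
Its coefficients give $a=\beta(2-B\beta)/\alpha^2$ and $\kappa+B=2\beta j/\alpha+Bj^2$. As $a,\kappa>0$, the last two claims in~\eqref{eq:positivity} follow. Then $p<0$ by~\eqref{eq:relations}.

We return to general $\ell$ and put $\chi=\beta p-y_0$. From the formula for $R$ and the relation
\begin{equation}\label{eq:tau}
\tau=-\xi yU-(y-y_0)\psi/\rho
\end{equation}
we get $T=yU+p\psi$ and $\Theta=-\tau-3yU-(y+\chi)\psi$. By~\eqref{eq:flat2} the right side of~\eqref{eq:scaled} is $2H_0+BH_1$, where
\begin{align*}
H_0&=T\Theta+kS(U-V)\\
&=7yU^2-z_*+\left[(1-p)\tau+(3-\chi-3p)yU\right]\psi-p(y+\chi)\psi^2,\\
H_1&=\Theta^2-kS^2+k(k-2)V^2-\tau^2\\
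&=-15yU^2+3z_*+2\left[(\chi-3)\tau+(3\chi-7)yU\right]\psi+\left[(2\chi-3)y+\chi^2-2\right]\psi^2.
\end{align*}
Both expansions are polynomial identities in $U,V,\psi,y$, and use only $\tau=2U-kV$ and $k=y^2+3y+2$. On the left side of~\eqref{eq:scaled},
\begin{equation*}
z=(A-5)yU^2+z_*+\frac{y-y_0}{\rho}\psi^2,\qquad z'=A'yU^2-2\xi'yU\psi-\left(\frac{y-y_0}{\rho}\right)'\psi^2.
\end{equation*}
The terms with $z_*$ cancel. After we eliminate $\tau$ by~\eqref{eq:tau}, a linear relation between $yU^2$, $yU\psi$, $y\psi^2$ and $\psi^2$ remains. For every $\ell\ge1$ the quantities $U$ and $\psi$ are independent, so all four coefficients vanish. Those of $yU^2$ and $y\psi^2$ give
\begin{align*}
A'+(3B-2)(A-5)&=14-15B,\\
\frac{3B-2}{\rho}-\left(\frac1\rho\right)'&=-\frac{2(1-p+B(\chi-3))}{\rho}-2p+B(2\chi-3).
\end{align*}
Since $2p-B(2\chi-3)=\Xi$, the second equation says that $(1/\rho)'=(1-1/\rho)\Xi$. As $1-1/\rho=\delta/\rho$, these are the equations~\eqref{eq:ode}.
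\end{proof}

The next lemma shows that a large value of $B$ moves either $|A|$ or $\delta/\rho$ in a fixed direction, at a rate comparable to $B$.

\begin{lemma}\label{lemma:inequalities}
There is an absolute constant $0<\eps<1$ such that, for almost every~$t$:
\begin{enumerate}
\item If $\delta\le1$, then $\Xi\le3B$.
\item If $B\ge1$, then $|A|<120$.
\item If $B\ge1/\eps$ and $|A|\le\eps$, then $\delta<1$ and $\Xi\le-B/25$.
\end{enumerate}
\end{lemma}
\begin{proof}
By lemma~\ref{lemma:normal} we have
\begin{equation}\label{eq:useful}
\alpha=A-5+\frac{(3-\beta)^2}{\rho},\qquad|\beta p|^2=\frac{JD}{\rho},\qquad\frac\rho{12}<D<\rho.
\end{equation}
If $\delta\le1$, then $J<1$, and so $|\beta p|<1$. Since $p<0$ and $m<\frac12$, this proves~(1).

If $B\ge1$, then $0<\beta<2$. By~\eqref{eq:relations}, $|\rho\eta|<2\rho+1<3\rho$, so $\alpha=(\rho\eta)^2/(\rho D)<108$. Now~\eqref{eq:useful} gives $-1<A<113$, which proves~(2).

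In the proof of~(3), $o(1)$ denotes quantities that tend to zero with $\eps$, uniformly. We have $\beta<2\eps$. Since $\alpha>0$, equation~\eqref{eq:useful} gives $\rho<9/(5-\eps)$, and so $j<\delta\le\frac45+o(1)$. The last inequality in~\eqref{eq:positivity} then gives $\alpha=o(1)$. Hence $\rho=\frac95+o(1)$, and $0\le F\le|\rho\eta|=(\rho\alpha D)^{1/2}=o(1)$. Therefore
\begin{equation}\label{eq:limit}
(\rho,\delta,m,D)=\left(\tfrac95,\tfrac45,\tfrac3{10},\tfrac{11}{25}\right)+o(1).
\end{equation}
The same inequality in~\eqref{eq:positivity} can be written as $B\beta(1-j^2)<2jJ$. As $j+J=\delta$, it implies
\begin{equation*}
\frac1{B\beta}-1>\frac{1-j^2-2jJ}{2jJ}\ge\frac{1-\delta^2}{2jJ}.
\end{equation*}
We also have $j^2J\le4\delta^3/27$. Using~\eqref{eq:useful} and~\eqref{eq:limit}, we conclude that
\begin{align*}
\frac{\Xi}{2B}=m-|\beta p|\left(\frac1{B\beta}-1\right)&\le m-(1-\delta^2)\left(\frac{27D}{16\rho\delta^3}\right)^{1/2}\\
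&=\frac{48-9\sqrt{33}}{160}+o(1).
\end{align*}
The last fraction is less than $-0.023$, so (3) holds for small $\eps$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Fix $t=\log r\in(t_0,0)$ and put $I=\int_t^0B$. Divide $[t,0]$ into the sets
\begin{equation*}
G_1=\{B<1/\eps\},\quad G_2=\{B\ge1/\eps,\ |A|>\eps\},\quad G_3=\{B\ge1/\eps,\ |A|\le\eps\}.
\end{equation*}
Clearly $\int_{G_1}B\le|t|/\eps$.

Truncate $\log|A|$ from below at $\log\eps$ and from above at $\log120$. By~\eqref{eq:ode} the truncated function has derivative $4/A+2-3B$ on $\{\eps<|A|<120\}$, and derivative zero almost everywhere else. By lemma~\ref{lemma:inequalities} this set contains almost all of $G_2$. Hence
\begin{equation*}
3\int_{G_2}B\le\log(120/\eps)+(4/\eps+2)|t|.
\end{equation*}
Next consider $\min\{\log(\delta/\rho),\log\frac12\}$. Since $\rho>\frac32$, its values lie between $\log\frac13$ and $\log\frac12$. Its derivative is $-\Xi$ on $\{\delta<1\}$, and zero almost everywhere else. So lemma~\ref{lemma:inequalities} gives
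\begin{equation*}
\frac1{25}\int_{G_3}B\le\log\frac32+3\int_{G_1\cup G_2}B.
\end{equation*}
Altogether $I$ is at most an absolute constant times $1+|t|$. That is,
\begin{equation}\label{eq:I}
e^{-I}\ge(r/2)^K
\end{equation}
for an absolute constant $K$.

Let $g$ be toroidal of degree $\ell$ with unit norm, and let $V$ be the solution with $V(0)=1$ and $S=\omega yV$. By \eqref{eq:tor} and~\eqref{eq:omega},
\begin{equation}\label{eq:explicit}
V(t)=re^{-yI},\qquad\omega(t)=\mu r^{-3}e^{-3I}.
\end{equation}
So the number $d=e^tV(t)S(t)$ equals $\mu(\ell-1)e^{-(2\ell+1)I}$. By~\eqref{eq:flux} the energy of $V$ on $[t,0]$ is $\Lambda_0(g)-d$, and hence $\Lambda^N_r(g)\le\Lambda_0(g)-d$.

The minimiser for $\Lambda_r^D(g)$ is $V+\phi$, where $\phi(0)=0$ and $\phi(t)=-V(t)$. Integration by parts shows that the cross term in its energy is $2d$. Hence $\Lambda_r^D(g)\ge\Lambda_0(g)+d$. The theorem follows from~\eqref{eq:I} on letting $r\to r_0$.
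\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:main}]
Each of the three DN maps lies between $\Lambda^N$ and $\Lambda^D$. If one of them equals $\Lambda_0$, then~\eqref{eq:between} holds and the results above apply. Theorem~\ref{thm:main} excludes $\Lambda^N=\Lambda_0$. It also excludes $\Lambda^R=\Lambda_0$, because $\Lambda^R=\Lambda^D$ on toroidal modes of degree $\ell\ge2$.

Consider the homogeneous core. By \eqref{eq:I} and~\eqref{eq:explicit}, $V$ and $\omega$ have positive limits at $t_0$, and $\omega(t_0)\ge\mu(r_0/2)^{3K}$. Also $N=B\omega$ is integrable on $(t_0,0)$. Take the test field given by $V$ on $\{|x|\ge r\}$, and continue it as a multiple of $|x|$ on $\{r_0\le|x|\le r\}$ and of $|x|^\ell$ in the core. In the middle layer $S=0$, so the energy there tends to zero as $r\to r_0$. The total energy therefore tends to
\begin{equation*}
\Lambda_0(g)-r_0(\ell-1)\left(\omega(t_0)-\mu_1\right)V(t_0)^2.
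\end{equation*}
For $\ell\ge2$ this is less than $\Lambda_0(g)$, a contradiction.
\end{proof}

\begin{remark}
The toroidal modes alone can be cloaked. In~\eqref{eq:omega} one takes $\omega$ increasing, with $\omega(t_0)=0$, just as for the conductivity equation. The obstruction is that the spheroidal modes see the same shear moduli $1/b$ and $N$, and cannot then be matched with $a,\kappa>0$.
\end{remark}

\end{document}
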